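\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eqd}{\overset{d}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Exact Budget Balance without Calibration:\\ Stochastic Dominance, Coalitions, and Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}

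\begin{document}
\maketitle

\begin{abstract}
Efficient dominant-strategy mechanisms generally can neither balance their budget nor deter coalitions. Ambiguous payment rules restore balance when the designer knows how agents evaluate ambiguity. This paper dispenses with both the ambiguity and that knowledge. With three or more agents and unrestricted quasi-linear values, an objective lottery over payment rules implements the efficient allocation, balances in every realization, and makes truthful reporting first-order stochastically dominant. The main theorem determines which payoff-pooling coalitions can be deterred as well. On a bounded convex domain, a family of coalitions can be deterred if and only if maximal welfare is additively separable across every complementary pair in the family. Thus all minorities can be deterred at once, and in an auction the threshold of one half is sharp. The same condition governs finite, bounded menus under unknown Hurwicz attitudes toward ambiguity. The price of a lottery is its tail: the least attainable tail constant is $2\Delta/(n\log(n-1))$, where $\Delta$ is the least imbalance of a Groves mechanism, so some payment has no mean whenever $\Delta>0$. Under pure max--min evaluation every coalition can be deterred, and participation under every realized rule can be added if and only if agents are substitutes.
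\end{abstract}

\noindent\textbf{JEL Codes:} D82, D81, D71, D44

\section{Introduction}

Two impossibility theorems of Green and Laffont limit efficient dominant-strategy design. In general, an efficient and truthful mechanism cannot balance its budget \citep{GL79a}, and it can be manipulated by agents who pool their payoffs \citep{GL79b}. \citet{Odahara26} addresses the first problem by posting a menu of balanced payment rules and leaving their frequencies ambiguous. That repair must be calibrated to the way agents evaluate ambiguity, and an expected-utility bidder can manipulate it. The question here is what a menu of payment rules can achieve when the designer does not know the agents' attitudes toward uncertainty.

An objective lottery appears useless. If every realized rule balances, then expected payments balance, and they form a deterministic mechanism of the kind that Green and Laffont exclude. This argument assumes that expected payments exist, and its conclusion fails without that assumption. In a three-bidder Vickrey auction, St.~Petersburg rebates can return the entire revenue in every realization while no bidder's rebate distribution depends on the bids. The bids affect only the dependence among the rebates. Truthful bidding is then optimal for every preference that respects first-order stochastic dominance.

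The paper develops this observation along three margins.

First, feasibility has an exact characterization. With at least three agents, efficiency, exact balance, and stochastically dominant truth-telling are compatible on the unrestricted quasi-linear domain (Corollary~\ref{cor:unrestricted}). The main result, Theorem~\ref{thm:main}, treats an arbitrary family of coalitions on a bounded convex domain. The only obstruction is a coalition that belongs to the family together with its complement, with welfare not additively separable between the two. One mechanism therefore deters every coalition of fewer than half the agents, without knowing who colludes. The same characterization holds for finite, bounded menus when only the possible rules are known and agents weigh the worst and best cases in unknown proportions. Under pure max--min evaluation, even complementary coalitions can be deterred.

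Second, the transfer capacity that a lottery requires is known exactly. Let $\Delta$ be the least worst-case imbalance of a deterministic Groves mechanism. Among efficient, balanced, truthful lotteries, the smallest constant $\tau$ such that payments exceed $t$ in absolute value with probability at most $(\tau+o(1))/t$ is $2\Delta/(n\log(n-1))$ (Theorem~\ref{thm:tail}). In a single-item auction this constant is exponentially small in $n$. Deterring all minorities can be done with noise of polynomial scale.

Third, participation separates risk from ambiguity. A lottery can preserve individual rationality under every realized rule for all agents but one, and in general no more. Under max--min evaluation, efficiency, exact balance, deterrence of all coalitions, and rule-by-rule participation are compatible if and only if welfare is submodular in the set of agents (Theorem~\ref{thm:substitutes}).

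These claims have limits. The lotteries have no mean, so linear and globally concave utility indices do not assign them finite expected utility. Theorem~\ref{thm:tail} shows that this cannot be avoided. Efficiency is ex post throughout, and no gain in ex ante welfare is claimed. The coalition results concern groups that pool their realized payoffs, as explained in Remark~\ref{rem:scope}.

\paragraph{Related literature.}
The closest paper is \citet{Odahara26}, whose commitment structure and rule-by-rule balance requirement I adopt. It shows that a finite menu with commonly known weights repairs only rules that already balance, and that a nontrivial menu in its class cannot preserve payments at two levels of ambiguity. Theorem~\ref{thm:repair} repairs surplus and deficit rules under a known law and has no preference parameter. Earlier uses of designed ambiguity include \citet{DKM17} and \citet{Guo19}.

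The conflict between dominant strategies and balance rests on the uniqueness of Groves payments \citep{Groves73,Holmstrom79} and is generic \citep{Walker80}. Dominant-strategy responses give up exact balance \citep{GC09,Moulin09} or exact efficiency \citep{LMS17,NS19}. On collusion, \citet{Schummer00} strengthens the classical impossibility. \citet{CM12} and \citet{DM17} escape it in multi-unit auctions by enlarging the message space, and \citet{GBI18} obtain collusion resilience when welfare is submodular. Here agents report only their values, and the budget balances exactly. \citet{Safronov18} obtains balanced coalition-proof implementation in a Bayesian setting.

Truthfulness in stochastic dominance is the standard ordinal notion for random mechanisms \citep{Gibbard77}; \citet{HKV16} study it with money. \citet{PST20} add independent noise to make a strictly Bayesian incentive-compatible mechanism robust to risk attitudes. Their noise has mean zero and leaves expected revenue unchanged.

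The probabilistic phenomenon used here is known. The constant to which three random variables sum need not be determined by their marginals \citep{Simons77,CS83}. \citet{PRWW19} prove that $n$ standard Cauchy variables can sum to $c$ if and only if $|c|\le n\log(n-1)/\pi$. Theorem~\ref{thm:repair} is an application of their theorem, for which I give a short explicit coupling. The table in Section~\ref{sec:example} and the clipping inequality in Section~\ref{sec:capacity} also come from their paper. \citet{Whitmeyer26} uses sums of skewed $1$-stable vectors to construct laws with equal lower-dimensional marginals and different totals, and I use the same building block. To my knowledge, the application to incentives, the simultaneous control of coalition sums, and Theorems~\ref{thm:main}, \ref{thm:tail}, and~\ref{thm:substitutes} are new.

Section~\ref{sec:setup} presents the Vickrey example and the model. Section~\ref{sec:balance} characterizes exact balance. Section~\ref{sec:capacity} studies transfer capacity, Section~\ref{sec:participation} studies participation, and Section~\ref{sec:conclusion} concludes. The appendix contains two omitted proofs.

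\section{Payment-Side Repair and Incentive Preservation}\label{sec:setup}

\subsection{A motivating St.~Petersburg repair}\label{sec:example}

Three bidders with values in $[0,1]$ take part in a second-price auction, which raises revenue $s\in[0,1]$. After the bids, the auctioneer tosses a fair coin and independently draws $K$ with $\Prob(K=k)=2^{-k}$ for $k\ge1$. Table~\ref{tab:rebates} gives two rebate rules, based on the couplings in \citet[Example~2.6]{PRWW19}.

\begin{table}[ht]
\centering
\caption{Two rebate rules with equal marginals and different totals}
\label{tab:rebates}
\begin{tabular}{lccc}
\toprule
 & Rule 0 & Rule 1, heads & Rule 1, tails\\
\midrule
Bidder 1 & $2^{K-1}$ & $2^K$ & $1$\\
Bidder 2 & $2^{K-1}$ & $1$ & $2^K$\\
Bidder 3 & $-2^K$ & $-2^K$ & $-2^K$\\
\midrule
Total rebate & $0$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

Under either rule, bidder~1 receives $2^j$ with probability $2^{-j-1}$ for each $j\ge0$, and so does bidder~2. Bidder~3's rebate is the same under both rules.

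Write $s=\sum_{m\ge1}d_m2^{-m}$ with $d_m\in\{0,1\}$. For each $m$, take an independent coin and draw $K_m$, and pay $2^{-m}$ times the rebates of rule $d_m$. By the Borel--Cantelli lemma, almost surely $K_m\le m/2$ for all large $m$. Discarding the exceptional null set, we obtain finite total rebates $Z_i(s)$ such that
\begin{equation}\label{eq:petersburg}
Z_1(s)+Z_2(s)+Z_3(s)=s,\qquad Z_1(s),Z_2(s)\ge0 .
\end{equation}
Each $Z_i(s)$ is a sum of independent terms whose laws do not depend on $s$. The auctioneer therefore retains nothing, while each bidder's payoff is her Vickrey payoff plus a gamble whose distribution she cannot influence.

\subsection{Payment-rule menus and timing}

Let $N=\{1,\dots,n\}$ with $n\ge2$, and let $A$ be a finite set of allocations. Agent $i$ has a privately known valuation $\theta_i\in\Theta_i\subseteq\R^A$. Maximal welfare is
\[
W(\theta):=\max_{a\in A}\sum_{i\in N}\theta_i(a).
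\]
The domain is \emph{bounded}, or \emph{convex}, if every $\Theta_i$ is. A \emph{coalition} is a nonempty proper subset of $N$; single agents count as coalitions. For a vector $x\in\R^n$ write $x(S):=\sum_{i\in S}x_i$. Subscripts $S$ and $-S$ on a type profile denote subprofiles.

The designer commits to a \emph{menu}, which specifies an allocation $g^\ell(r)$ and payments $x^\ell(r)\in\R^n$ for every label $\ell$ and report profile $r$. Agents report, and then a label is selected without reference to the reports. Write $G(r)$ and $X(r)$ for the allocation and payments as functions of the label, and let $X_S(r):=\sum_{i\in S}X_i(r)$. The menu is \emph{efficient} if $g^\ell(r)$ always maximizes reported welfare, and \emph{balanced} if $\sum_ix_i^\ell(r)=0$ for all $\ell$ and $r$. Together these properties make every truthful outcome Pareto efficient, so the group of all agents never gains by lying. The necessity results allow ties to be broken by the label. The constructions use a label-independent allocation rule $g$.

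The pooled payoff of coalition $S$ with true values $\theta_S$ is
\[
U_S(\theta_S;r):=\sum_{i\in S}\theta_i(G(r))-X_S(r),
\]
and $U_S(\theta):=U_S(\theta_S;\theta)$ is its value under truthful reports.

There are two information regimes. In a \emph{lottery}, the label is commonly known to be uniform on $[0,1]$, and outcomes are measurable in the label. Such a label generates any countable family of independent random variables, with laws that may depend on $r$. In a \emph{finite menu}, agents know only the finite set of possible labels.

\begin{definition}[Truthfulness]
Compare $U_S(\theta_S;(\theta_S,r_{-S}))$ with $U_S(\theta_S;r)$ for all $\theta_S$ and $r$. A lottery is \emph{SD-truthful} for $S$ if the first always first-order stochastically dominates the second. A finite menu is \emph{max--min truthful} for $S$ if the first always has a weakly larger minimum over labels. It is \emph{Hurwicz-truthful} for $S$ if the first always has both a weakly larger minimum and a weakly larger maximum.
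\end{definition}

Hurwicz-truthfulness is equivalent to the optimality of truth under every mixture of the worst and best cases. It covers the complete-ignorance criteria of \citet{AH72}.

\subsection{Payoff equivalence in distribution}

Fix an efficient allocation rule $g$. A \emph{Groves payment for $S$} is a function
\begin{equation}\label{eq:groves}
c_S(r)=h_S(r_{-S})-\sum_{j\notin S}r_j(g(r)),
\end{equation}
where $h_S$ is arbitrary. The symbol $\eqd$ denotes equality in distribution.

\begin{proposition}[Payoff equivalence]\label{prop:equivalence}
Let a menu use $g$, and let $c_S$ be a Groves payment for $S$.
\begin{enumerate}
\item[(a)] A lottery is SD-truthful for $S$ if the law of $X_S(r)-c_S(r)$ does not depend on $r_S$.
\item[(b)] A finite menu is max--min truthful for $S$ if the maximum of $X_S(r)-c_S(r)$ over labels does not depend on $r_S$. It is Hurwicz-truthful for $S$ if the same is also true of the minimum.
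\end{enumerate}
\end{proposition}

\begin{proof}
We have
\[
U_S(\theta_S;r)=\Bigl[\sum_{i\in S}\theta_i(g(r))+\sum_{j\notin S}r_j(g(r))\Bigr]-h_S(r_{-S})-\bigl(X_S(r)-c_S(r)\bigr).
\]
The bracket is label-independent and is maximized by $r_S=\theta_S$. The relevant feature of the remaining terms is unaffected by $r_S$.
\end{proof}

On convex domains there is a converse. An \emph{evaluation} is a real-valued functional $e$ of label-contingent payoffs that is monotone under labelwise comparison and satisfies $e(Z+c)=e(Z)+c$ for constants $c$. Examples are the quantiles of a lottery and the minimum over a finite menu. The next lemma adapts the argument of \citet{Holmstrom79}.

\begin{lemma}[Groves form of every evaluation]\label{lem:groves}
Suppose the domain is convex, the menu is efficient, and $r_S=\theta_S$ maximizes $e(U_S(\theta_S;r))$ for all $\theta_S$ and $r_{-S}$. Then $W(\theta)-e(U_S(\theta))$ depends only on $\theta_{-S}$. In particular, if a lottery is SD-truthful for $S$, the law of $W(\theta)-U_S(\theta)$ depends only on $\theta_{-S}$.
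\end{lemma}

\begin{proof}
See Appendix~\ref{app:groves}.
\end{proof}

\begin{remark}[Behavioral scope]\label{rem:scope}
SD-truthfulness applies to agents who care only about the distribution of their monetary payoff. It survives randomized reports and any beliefs about the others' reports. Under the Cauchy lotteries below, expected utility is finite for every index with $|u(z)|=O(1+|z|^\gamma)$ for some $\gamma<1$, including every bounded index.

For coalitions, the criterion is the pooled payoff, as in \citet{GL79b}. Under Proposition~\ref{prop:equivalence}(a), the truthful total is distributed as the total after a lie plus a constant $\delta\ge0$. Any division of the proceeds planned after the lie can be applied to the truthful total minus $\delta$, with $\delta$ left over. No guarantee is made for groups that cannot share realized payoffs. As in a Groves mechanism, one member's report may still shift another member's marginal payoff distribution.
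\end{remark}

\section{Exact Balance Across Information Regimes}\label{sec:balance}

\subsection{Repair under a known law}

Let $\varphi(z):=z\log|z|$ with $\varphi(0):=0$, and let $C$ denote a standard Cauchy variable. For every $\beta\in[-1,1]$ there is a distribution $\mathcal S(\beta)$ with characteristic function
\[
t\longmapsto\exp\Bigl(-|t|-\tfrac{2\mathrm i}{\pi}\beta\varphi(t)\Bigr).
\]
This is the stable law with index one and skewness $\beta$ \citep[Chapter~1]{ST94}. The law $\mathcal S(0)$ is that of $C$. The following identity is standard.

\begin{lemma}[Cancelling skewness]\label{lem:stable}
Let $\xi_k\sim\mathcal S(\beta_k)$ be finitely many independent variables, and let $a_k\in\R$ satisfy $\sum_k\beta_ka_k=0$. Then
\[
\sum_ka_k\xi_k\eqd-\frac2\pi\sum_k\beta_k\varphi(a_k)+\Bigl(\sum_k|a_k|\Bigr)C .
\]
\end{lemma}

\begin{proof}
Multiply the characteristic functions and use $\varphi(a_kt)=a_k\varphi(t)+t\varphi(a_k)$. The terms in $\varphi(t)$ cancel, leaving the characteristic function of the right side.
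\end{proof}

Thus the skewness parameters can move the location of a linear combination without changing its shape or scale.

\begin{theorem}[Exact repair by lottery]\label{thm:repair}
Let $n\ge3$ and $b>0$. Let $x$ be any deterministic payment rule whose surplus $s(r):=\sum_ix_i(r)$ satisfies $|s(r)|\le b$. Put $\sigma:=\pi b/(n\log(n-1))$. Draw $\xi_1,\dots,\xi_n$ independently from $\mathcal S(-s(r)/b)$ and charge
\begin{equation}\label{eq:repair}
X_i(r):=x_i(r)-\frac{s(r)}n+\frac\sigma2\Bigl(\xi_i-\frac1{n-1}\sum_{j\ne i}\xi_j\Bigr).
\end{equation}
These payments balance in every realization, and $X_i(r)\eqd x_i(r)+\sigma C$ for all $i$ and $r$.
\end{theorem}

\begin{proof}
The expressions in parentheses sum to zero over $i$, which gives balance. Within each of them, the coefficients sum to zero, their absolute values sum to $2$, and their $\varphi$-values sum to $\log(n-1)$. By Lemma~\ref{lem:stable}, the last term of \eqref{eq:repair} is distributed as
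\[
\frac{\sigma}{\pi}\,\frac{s(r)}b\log(n-1)+\sigma C=\frac{s(r)}n+\sigma C.\qedhere
\]
\end{proof}

Every report-by-report payoff comparison under $x$ becomes a comparison between two translates of one distribution. This holds for any deterministic allocation rule, and also under interdependent values. For efficient mechanisms the bound on the surplus can be removed.

\begin{corollary}[Unrestricted domain]\label{cor:unrestricted}
If $n\ge3$, then on every domain, including $\Theta_i=\R^A$, there is an efficient, balanced lottery that is SD-truthful for every agent.
\end{corollary}

\begin{proof}
Let $x_i(r):=\max_a\sum_{j\ne i}r_j(a)-\sum_{j\ne i}r_j(g(r))$ be the Clarke payment, and let $\rho_i:=\max_ar_i(a)-\min_ar_i(a)$. Efficiency of $g$ gives $0\le x_i\le\rho_i$, and also $x_i\le\sum_{j\ne i}\rho_j$. Fix $r$ and number the agents so that $\rho_1\ge\rho_2\ge\dots\ge\rho_n$. Then $0\le s(r)\le2(n-1)\rho_2$.

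Apply \eqref{eq:repair} at this profile with $b=2(n-1)\rho_2$, or leave $x$ unchanged if $\rho_2=0$. Each agent now bears Cauchy noise of scale $\kappa\rho_2$, where $\kappa:=2\pi(n-1)/(n\log(n-1))$. Using fresh independent standard Cauchy variables $\xi'_2,\dots,\xi'_n$, charge each agent $i\ge2$ the additional amount
\[
\frac{\kappa(\rho_1-\rho_2)}2\Bigl(\xi'_i-\frac1{n-2}\sum_{j\notin\{1,i\}}\xi'_j\Bigr).
\]
These amounts sum to zero and have scale $\kappa(\rho_1-\rho_2)$. Hence $X_i(r)-x_i(r)\eqd\kappa(\max_{j\ne i}\rho_j)C$ for every $i$. This law does not depend on $r_i$, so Proposition~\ref{prop:equivalence} applies.
\end{proof}

\subsection{Prescribing coalition payments}

Under a deterministic rule, a coalition's payment is fixed once its members' payments are. Under a menu, the designer can choose the locations of these payments separately. Call a family of coalitions \emph{complement-free} if it does not contain both $S$ and $N\setminus S$ for any $S$. Let $\R^n_0:=\{w\in\R^n:w(N)=0\}$.

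\begin{proposition}[Arbitrary coalition targets]\label{prop:targets}
Fix a nonempty family $\F$ of coalitions and $b>0$. There are constants $\sigma_S$ and $\kappa_S$, and finite label sets, such that the following hold for every $c\in[-b,b]^\F$.
\begin{enumerate}
\item[(a)] If $\F$ is complement-free, there is a random vector $Y\in\R^n_0$ with $Y(S)\eqd c_S+\sigma_SC$ for all $S\in\F$.
\item[(b)] If $\F$ is complement-free, there are $2|\F|$ vectors $y^\ell\in\R^n_0$ with $\max_\ell y^\ell(S)=c_S+\kappa_S$ and $\min_\ell y^\ell(S)=c_S-\kappa_S$ for all $S\in\F$.
\item[(c)] For arbitrary $\F$, there are $|\F|$ vectors $y^\ell\in\R^n_0$ with $\max_\ell y^\ell(S)=c_S+\kappa_S$ for all $S\in\F$.
\end{enumerate}
The vectors in (b) and (c) are bounded uniformly in $c$.
\end{proposition}

\begin{proof}
Each coalition defines a nonzero linear functional $w\mapsto w(S)$ on $\R^n_0$. If the functionals of $S$ and $T$ are proportional, then $\mathbf 1_S$ is a linear combination of $\mathbf 1_T$ and $\mathbf 1_N$. It is therefore constant on $T$ and on $N\setminus T$, so $S=T$ or $S=N\setminus T$. In the second case the two functionals are negatives of each other.

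(a) Define
\[
\Phi(w):=\bigl(w,\ (\varphi(w(S)))_{S\in\F}\bigr)\in\R^n_0\times\R^\F,\qquad w\in\R^n_0 .
\]
I claim that these vectors span $\R^n_0\times\R^\F$. Suppose that a linear functional $\psi$ and numbers $\alpha_S$ satisfy
\[
\psi(w)+\sum_{S\in\F}\alpha_S\varphi(w(S))=0\qquad\text{for all }w\in\R^n_0 .
\]
Fix $S\in\F$. No other functional in the family vanishes identically on the hyperplane $w(S)=0$. That hyperplane thus contains a point $w$ with $w(T)\ne0$ for all $T\in\F\setminus\{S\}$. Choose $d\in\R^n_0$ with $d(S)=1$ and restrict the identity to the line $w+td$. Every term other than $\alpha_S\varphi(t)$ is differentiable at $t=0$, whereas $\varphi$ is not. Hence $\alpha_S=0$. This holds for all $S$, so $\psi=0$ as well, proving the claim.

Choose $w^1,\dots,w^m$ such that the vectors $\Phi(w^k)$ form a basis. Let $\beta(c)$ solve
\[
\sum_k\beta_k(c)\,\Phi(w^k)=\bigl(0,-\tfrac\pi2c\bigr).
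\]
The solution is linear in $c$, so some $L>0$ bounds every $|\beta_k(c)|$ on $[-b,b]^\F$. Draw independent $\xi_k\sim\mathcal S(\beta_k(c)/L)$ and put $Y:=L\sum_k\xi_kw^k\in\R^n_0$. The first component of the equation gives $\sum_k\beta_k(c)w^k(S)=0$. Lemma~\ref{lem:stable} and the second component then give
\[
Y(S)\eqd-\frac2\pi\sum_k\beta_k(c)\varphi(w^k(S))+L\sum_k|w^k(S)|\,C=c_S+\sigma_SC,
\]
where $\sigma_S:=L\sum_k|w^k(S)|$ does not depend on $c$.

(b) Write $w(S)=\nu_S\langle u_S,w\rangle$ with $\nu_S>0$ and $u_S$ a unit vector in $\R^n_0$. There is $\gamma\in[0,1)$ with $|\langle u_S,u_T\rangle|\le\gamma$ for distinct $S,T\in\F$. Choose $L$ so large that $L\ge b/\nu_T$ and $\gamma\nu_S(L+b/\nu_T)\le L\nu_S-b$ for all $S,T\in\F$. Define
\[
y^{S,\pm}:=(c_S/\nu_S\pm L)\,u_S,\qquad\kappa_S:=L\nu_S .
\]
Then $y^{S,\pm}(S)=c_S\pm\kappa_S$, while $|y^{T,\pm}(S)|\le\kappa_S-b$ for $T\ne S$. The extremes are as stated.

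(c) In any family, $\langle u_S,u_T\rangle\le\gamma$ for distinct $S,T$ and some $\gamma\in[0,1)$. Choose $L$ as in (b) and keep only the vectors $y^{S,+}$. Their coefficients are nonnegative, so $y^{T,+}(S)\le\kappa_S-b$ for $T\ne S$.
\end{proof}

\subsection{The characterization}

Say that welfare is \emph{separable across $S$} if $W(\theta)=f(\theta_S)+f'(\theta_{-S})$ for some functions $f$ and $f'$.

\begin{theorem}[Efficiency, exact balance, and coalitions]\label{thm:main}
Let the domain be bounded and convex, and let $\F$ be a nonempty family of coalitions. The following are equivalent.
\begin{enumerate}
\item[(i)] Welfare is separable across $S$ whenever both $S$ and $N\setminus S$ belong to $\F$.
\item[(ii)] Some efficient, balanced lottery is SD-truthful for every $S\in\F$.
\item[(iii)] Some efficient, balanced finite menu is Hurwicz-truthful for every $S\in\F$.
\end{enumerate}
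Whether or not (i) holds, some efficient, balanced finite menu is max--min truthful for every coalition. The finite menus can be chosen with bounded payments, and none of the constructions requires convexity.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Assume (i) and fix an efficient rule $g$. Delete one member of each complementary pair in $\F$ to obtain a complement-free family $\F_0$. For $S\in\F_0$ define $c_S$ by \eqref{eq:groves}, taking $h_S=0$ if $N\setminus S\notin\F$ and $h_S=f'$ if $N\setminus S\in\F$. The function $f'$ is bounded because $W$ is, so all targets lie in a common interval $[-b,b]$. If $N\setminus S\in\F$, then
\[
-c_S(r)=\sum_{j\notin S}r_j(g(r))-f'(r_{-S})=f(r_S)-\sum_{i\in S}r_i(g(r)),
\]
which is a Groves payment for $N\setminus S$.

At each $r$, apply Proposition~\ref{prop:targets}(a) to $\F_0$ and $c(r)$, and charge $X(r):=Y$. The lottery is balanced and $X_S(r)-c_S(r)\eqd\sigma_SC$ for $S\in\F_0$. Balance also gives $X_{N\setminus S}(r)+c_S(r)\eqd\sigma_SC$. Proposition~\ref{prop:equivalence} yields (ii). Using Proposition~\ref{prop:targets}(b) instead, these two differences have extremes $\pm\kappa_S$, which yields (iii). The max--min statement follows from Proposition~\ref{prop:targets}(c), applied to all coalitions with $h_S=0$.

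\emph{Necessity.} Under (ii), let $e(Z)$ be the midpoint of the interval of medians of $Z$. Under (iii), let it be the average of the minimum and maximum of $Z$. In either case $e$ is an evaluation, truthful reporting maximizes it for every coalition in $\F$, and $e(-Z)=-e(Z)$. Suppose $S$ and $T:=N\setminus S$ both belong to $\F$. Lemma~\ref{lem:groves} provides functions $h_S$ and $h_T$ with
\[
e(U_S(\theta))=W(\theta)-h_S(\theta_T),\qquad e(U_T(\theta))=W(\theta)-h_T(\theta_S).
\]
Efficiency and balance give $U_T(\theta)=W(\theta)-U_S(\theta)$ under every label, so the two evaluations sum to $W(\theta)$. Therefore $W(\theta)=h_T(\theta_S)+h_S(\theta_T)$.
\end{proof}

\begin{corollary}[The majority threshold]\label{cor:majority}
Let $n\ge3$. On every bounded domain, one efficient, balanced lottery is SD-truthful for all coalitions with fewer than $n/2$ members. For a single item with values in $[0,1]$ and any $n\ge2$, statements (ii) and (iii) hold if and only if $\F$ is complement-free. In that auction, all coalitions of size at most $k<n$ can be deterred if and only if $k<n/2$.
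\end{corollary}

\begin{proof}
The coalitions of size at most $k$ form a complement-free family exactly when $k<n/2$. In the auction, $W(v)=\max_iv_i$. Choose $i\in S$ and $j\notin S$ and set all other values to zero. Separability across $S$ would require $\max\{1,1\}+\max\{0,0\}=\max\{1,0\}+\max\{0,1\}$, which is false.
\end{proof}

With two agents the singletons are complementary. The hypothesis $n\ge3$ in Corollary~\ref{cor:unrestricted} is therefore necessary, whatever payment distributions are allowed.

\section{Transfer Capacity}\label{sec:capacity}

\subsection{The exact tail constant}

A cap on payments is not the right measure for these lotteries. Define instead the \emph{tail constant}
\[
\tau:=\sup_{\theta,\,i}\ \limsup_{t\to\infty}\ t\,\Prob\bigl(|X_i(\theta)|>t\bigr).
\]
It is zero whenever all payments are integrable. Let $\G$ be the space of functions of the form $\sum_ih_i(\theta_{-i})$. Individual Groves payments sum to $f-(n-1)W$ with $f\in\G$, so the least imbalance of a deterministic Groves mechanism is
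\[
\Delta:=\inf_{f\in\G}\ \sup_\theta\,\bigl|f(\theta)-(n-1)W(\theta)\bigr| .
\]

\begin{theorem}[Exact tail capacity]\label{thm:tail}
Let $n\ge3$ and let the domain be bounded and convex. Among efficient, balanced lotteries that are SD-truthful for every agent, the minimum tail constant is attained and equals
\[
\frac{2\Delta}{n\log(n-1)} .
\]
In particular, integrable payments are possible if and only if a deterministic Groves mechanism already balances.
\end{theorem}

\begin{proof}
Fix a profile $\theta^0$. A function $f$ belongs to $\G$ if and only if
\begin{equation}\label{eq:alternating}
\sum_{T\subseteq N}(-1)^{|T|}f(\theta^0_T,\theta_{-T})=0\qquad\text{for all }\theta .
\end{equation}
Indeed, the sum annihilates any function that omits a coordinate, and \eqref{eq:alternating} expresses $f$ as a sum of such functions. Thus $\G$ is closed under pointwise convergence. By Tychonoff's theorem, the infimum defining $\Delta$ is attained.

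\emph{Upper bound.} If $\Delta=0$, use a balanced Groves mechanism. Otherwise apply Theorem~\ref{thm:repair} with $b=\Delta$ to a Groves mechanism attaining $\Delta$. Since $t\,\Prob(|x+\sigma C|>t)\to2\sigma/\pi$ for every $x$, the tail constant has the stated value.

\emph{Lower bound.} Take any such lottery with $\tau<\infty$, and put $k:=n-1$. For every $x\in\R^n_0$ and $t>0$,
\begin{equation}\label{eq:clip}
\sum_i\min\{x_i^+,t\}\le\sum_i\min\{x_i^-,kt\}.
\end{equation}
If some $x_i^-\ge kt$, this holds because the left side has at most $k$ nonzero terms. Otherwise the right side equals $\sum_ix_i^-=\sum_ix_i^+$.

Let $[z]_t:=\max\{-t,\min\{z,t\}\}$ and $M_t(Z):=\frac12\E\bigl([Z]_t+[Z]_{kt}\bigr)$. At a fixed profile $\theta$, define
\[
p(t):=\sum_i\E\min\{X_i^+,t\},\qquad q(t):=\sum_i\E\min\{X_i^-,t\}.
\]
Applying \eqref{eq:clip} to $X$ and $-X$ gives $p(t)\le q(kt)$ and $q(t)\le p(kt)$. Consequently,
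\begin{align*}
2\Bigl|\sum_iM_t(X_i)\Bigr|&=\bigl|p(t)-q(t)+p(kt)-q(kt)\bigr|\\
&\le(p+q)(kt)-(p+q)(t)=\sum_i\int_t^{kt}\Prob(|X_i|>z)\,dz\le n\tau\log k+o(1)
\end{align*}
as $t\to\infty$.

Let $H_i(\theta):=W(\theta)-U_{\{i\}}(\theta)=X_i(\theta)+D_i$, where $D_i:=\sum_{j\ne i}\theta_j(G(\theta))$. By Lemma~\ref{lem:groves}, the law of $H_i(\theta)$ depends only on $\theta_{-i}$. Hence $f_t(\theta):=\sum_iM_t(H_i(\theta))$ belongs to $\G$. The difference $[X_i+D_i]_t-[X_i]_t$ tends to $D_i$ and is bounded in absolute value by $|D_i|$. Dominated convergence gives $M_t(H_i)-M_t(X_i)\to\E D_i$. Since $\sum_iD_i=(n-1)W(\theta)$,
\[
\limsup_{t\to\infty}\bigl|f_t(\theta)-(n-1)W(\theta)\bigr|\le\tfrac12n\tau\log k\qquad\text{for every }\theta .
\]
The sequence $f_1,f_2,\dots$ is pointwise bounded, so it has a cluster point in the product topology. That point lies in $\G$ and satisfies the same bound. Therefore $\Delta\le\frac12n\tau\log(n-1)$.
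\end{proof}

\begin{example}[Single-item auction]\label{ex:auction}
With values in $[0,1]$, we have $\Delta=(n-1)2^{-n}$, in line with the exponential rates in \citet{Moulin09} and \citet{GC09}. The alternating sum of $\max_iv_i$ over $\{0,1\}^n$ has absolute value one, so \eqref{eq:alternating} gives $2^n\Delta\ge n-1$. Conversely, the multilinear polynomial
\[
Q(z):=1-\prod_i(1-z_i)+2^{-n}\prod_i(1-2z_i)
\]
has no term of degree $n$ and is within $2^{-n}$ of $\max_iz_i$ on $\{0,1\}^n$. Thus $\int_0^1Q\bigl((\mathbf 1\{v_i>t\})_i\bigr)\,dt$ belongs to $\G$ and is within $2^{-n}$ of $W(v)$.

With thirty bidders and values up to one million dollars, the optimal lottery has Cauchy scale below one tenth of a cent. A given bidder's payment differs from the underlying Groves payment by more than one dollar with probability below $0.0006$. Efficiency, balance, and individual incentives are all exact.
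\end{example}

\subsection{Deterring all minorities at polynomial scale}

Proposition~\ref{prop:targets} gives no bound on its scales, and there are exponentially many minorities. Symmetry yields an explicit bound, through a rule that makes every minority a residual claimant.

\begin{proposition}[Every minority as residual claimant]\label{prop:claimant}
Let $n\ge3$ and $b>0$. There are constants $\sigma_k\le50\,b\,n^2(1+\log n)$ and, for every $y\in[-b,b]$, random shares $R_1(y),\dots,R_n(y)$ such that
\[
\sum_{i\in N}R_i(y)=y,\qquad\sum_{i\in S}R_i(y)\eqd y+\sigma_{|S|}C\quad\text{whenever }0<|S|<n/2 .
\]
The shares use $O(n^3)$ independent stable draws.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:claimant}.
\end{proof}

If $|W|\le b$, the payments $X_i(r):=r_i(g(r))-R_i(W(r))$ balance and satisfy Proposition~\ref{prop:equivalence}(a) with $h_S=0$ for every minority. One sharing rule therefore serves all allocation problems with the same $n$ and $b$.

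The rule also applies to hidden actions. Suppose a team's efforts $a$ produce output $y(a)\in[0,b]$ at private monetary costs $d_i(a_i)$, and output is divided by $R$. A minority $S$ earns a pooled payoff distributed as $y(a)-\sum_{i\in S}d_i(a_i)+\sigma_{|S|}C$. At any efficient effort profile, compliance stochastically dominates every deviation by a minority. This contrasts with the impossibility of balanced efficient sharing in \citet{Holmstrom82}. Unlike the random punishments of \citet{Rasmusen87}, the rule does not depend on risk attitudes, and it depends on the technology only through $b$.

\section{Participation}\label{sec:participation}

Suppose valuations are nonnegative and outside options are zero. A menu is \emph{rule-by-rule individually rational} (IR) for agent $i$ if $U_{\{i\}}(\theta)\ge0$ under every label and at every profile.

\subsection{Lotteries need one guarantor}

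\begin{proposition}[All agents but one]\label{prop:guarantor}
Let $n\ge3$ and let the domain be bounded. There is an efficient, balanced lottery that is SD-truthful for every agent and rule-by-rule IR for all agents except one. If the domain is also convex and $\Delta>0$, no such lottery is rule-by-rule IR for all agents.
\end{proposition}

\begin{proof}
Clarke payments $x$ are IR and have surplus $s(r)\in[0,b]$ for some $b>0$. Using \eqref{eq:petersburg}, charge $x_i(r)-bZ_i(s(r)/b)$ to agents $i=1,2,3$ and $x_i(r)$ to the others. The lottery balances and satisfies Proposition~\ref{prop:equivalence}(a). Only agent~3 ever pays more than her Clarke payment.

If all agents are rule-by-rule IR, every payment is bounded above. Balance then bounds every payment below, so $\tau=0$. Theorem~\ref{thm:tail} gives $\Delta=0$.
\end{proof}

\begin{remark}[Finite caps]
In Section~\ref{sec:example}, cap the rebates of bidders~1 and~2 at $M$ and reduce bidder~3's payment to keep balance. All payments are now bounded, and bidders~1 and~2 retain exact incentives. Bidder~3's payoff weakly rises, and it changes only on the event $\{-Z_3>M-1\}$. If her utility index is nondecreasing with values in $[0,1]$, her gain from lying is at most the probability of this event. That probability does not depend on the bids and vanishes as $M$ grows.
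\end{remark}

\subsection{The max--min boundary}

Under max--min evaluation, Theorem~\ref{thm:main} deters every coalition but may violate participation. The last result identifies when the violation can be avoided. For $T\subseteq N$, let $W_\theta(T):=\max_a\sum_{i\in T}\theta_i(a)$. \emph{Agents are substitutes} if $W_\theta$ is submodular at every profile. This holds in combinatorial auctions with gross-substitutes valuations \citep{AM02}. The construction uses the marginal-contribution vectors of \citet{Shapley71}, with the order of arrival left ambiguous.

\begin{theorem}[Full deterrence with participation]\label{thm:substitutes}
Let the domain be convex, with nonnegative valuations and $0\in\Theta_i$ for all $i$. There is an efficient, balanced finite menu that is max--min truthful for every coalition and rule-by-rule IR for every agent if and only if agents are substitutes.
\end{theorem}

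\begin{proof}
\emph{Sufficiency.} Let the labels be the orderings of $N$, and let $P_i^\ell$ be the set of agents preceding $i$ in $\ell$. With $g$ efficient, put
\[
m_i^\ell(r):=W_r(P_i^\ell\cup\{i\})-W_r(P_i^\ell),\qquad x_i^\ell(r):=r_i(g(r))-m_i^\ell(r).
\]
The marginal contributions are nonnegative and sum to $W(r)$, which gives IR and balance. Submodularity implies $\sum_{j\notin S}m_j^\ell(r)\le W_r(N\setminus S)$, with equality when the members of $S$ come last. By balance,
\[
\max_\ell\sum_{i\in S}x_i^\ell(r)=W_r(N\setminus S)-\sum_{j\notin S}r_j(g(r)).
\]
This is a Groves payment for $S$, so Proposition~\ref{prop:equivalence}(b) applies.

\emph{Necessity.} For a coalition $T$, efficiency and balance give
\[
\max_\ell U_T^\ell(\theta)=W(\theta)-\min_\ell U_{N\setminus T}^\ell(\theta).
\]
By Lemma~\ref{lem:groves}, this quantity depends only on $\theta_T$. At the zero profile, payoffs are nonnegative and sum to zero, so all are zero. Taking $T$ to be a singleton and using IR, an agent with zero valuation has payoff zero under every label at every profile. At the profile $(\theta_T,0)$, coalition $T$ therefore receives $W_\theta(T)$ under every label. It follows that
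\begin{equation}\label{eq:exact}
\max_\ell U_T^\ell(\theta)=W_\theta(T)\qquad\text{for all }\theta\text{ and }T\subseteq N,
\end{equation}
the cases $T=\varnothing$ and $T=N$ being immediate.

Given $\theta$ and $S,T\subseteq N$, consider the profile $(\theta_{S\cup T},0)$ and a label $\ell$ that maximizes the payoff of $S\cap T$ there. By \eqref{eq:exact},
\[
W_\theta(S\cup T)+W_\theta(S\cap T)=U^\ell_{S\cup T}+U^\ell_{S\cap T}=U_S^\ell+U_T^\ell\le W_\theta(S)+W_\theta(T).\qedhere
\]
\end{proof}

In this menu each agent's worst-case payment is her Clarke payment, and her transfer never exceeds her largest reported value in magnitude. On substitutes domains it thus retains the preservation and participation properties of the support-only repair in \citet{Odahara26}, and it deters every payoff-pooling coalition as well.

\section{Conclusion}\label{sec:conclusion}

With three or more agents, the conflict among efficiency, dominant strategies, and exact balance depends on payments having a mean. Without that restriction, a publicly known lottery reconciles them in the sense of first-order stochastic dominance. The obstruction that remains is bilateral: a coalition and its complement cannot both be deterred unless welfare separates between them. The same obstruction governs finite menus under unknown Hurwicz attitudes, and pure max--min evaluation removes it.

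For individual incentives, the cost of a lottery is a tail of order $1/t$ with a known optimal constant and the unlimited liability of at least one agent. The optimal tail constant for coalitions, and the coalition characterization on unbounded domains, remain open.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:groves}}\label{app:groves}

Take two profiles $\theta^0$ and $\theta^1$ that agree outside $S$. Put $\theta^t:=(1-t)\theta^0+t\theta^1$ and $\delta(a):=\sum_{i\in S}(\theta_i^1(a)-\theta_i^0(a))$. Let $\delta^-(t)$ and $\delta^+(t)$ be the minimum and maximum of $\delta$ over allocations efficient at $\theta^t$. Write $u(t):=e(U_S(\theta^t))$ and $w(t):=W(\theta^t)$.

A coalition with values $\theta_S^{t'}$ that reports $\theta_S^t$ obtains $U_S(\theta^t)+(t'-t)\delta(G(\theta^t))$. For $t<t'$, the two incentive constraints and the properties of $e$ give
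\[
(t'-t)\,\delta^-(t)\le u(t')-u(t)\le(t'-t)\,\delta^+(t').
\]
The definition of $W$ gives
\[
(t'-t)\,\delta^+(t)\le w(t')-w(t)\le(t'-t)\,\delta^-(t').
\]
Both difference quotients thus lie in $[\delta^-(t),\delta^+(t')]$, and $\delta^+(t)\le\delta^-(t')$. On the grid $t_k=k/m$, the intervals $[\delta^-(t_k),\delta^+(t_{k+1})]$ with $k$ even have disjoint interiors, as do those with $k$ odd. Summing over the grid,
\[
\bigl|(w-u)(1)-(w-u)(0)\bigr|\le\frac2m\Bigl(\max_a\delta(a)-\min_a\delta(a)\Bigr).
\]
Letting $m\to\infty$ proves the first claim. Under SD-truthfulness, truthful reporting maximizes every quantile at levels in $(0,1)$. Hence every such quantile of $U_S(\theta)-W(\theta)$, and therefore its law, depends only on $\theta_{-S}$.\qed

\subsection{Proof of Proposition~\ref{prop:claimant}}\label{app:claimant}

\emph{Building blocks.} For $a\in[0,1]$ and independent $\xi_{ij}\sim\mathcal S(\beta)$, define
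\[
Y^{a,\beta}:=\frac1{n^2}\sum_{i,j\in N}\Bigl(a\mathbf 1_{\{i\}}+(1-a)\mathbf 1_{\{j\}}-\frac1n\mathbf 1_N\Bigr)\xi_{ij}\in\R^n_0 .
\]
Let $p:=|S|/n$. The coefficients of the $\xi_{ij}$ in $Y^{a,\beta}(S)$ sum to zero, and their absolute values sum to at most one. By Lemma~\ref{lem:stable}, $Y^{a,\beta}(S)$ is Cauchy with a scale of at most one that depends only on $a$ and $p$. Its location is $-\frac2\pi\beta D(a,p)$, where
\[
D(a,p):=p^2\varphi(1-p)+(1-p)^2\varphi(-p)+p(1-p)\bigl[\varphi(a-p)+\varphi(1-a-p)\bigr].
\]
The factor $n^{-2}$ contributes no logarithmic term because the coefficients sum to zero.

Put $p_k:=k/n$ for $1\le k<n/2$. Suppose finitely many real weights $\mu_a$ satisfy
\begin{equation}\label{eq:weights}
\sum_a\mu_aD(a,p_l)=1-p_l\qquad\text{for }1\le l<n/2 .
\end{equation}
Using independent blocks, set
\[
R(y):=\frac yn\mathbf 1_N+\frac{\pi b}2\sum_a|\mu_a|\,Y^{a,\,-\operatorname{sign}(\mu_a)y/b}.
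\]
The shares sum to $y$. A coalition of size $l<n/2$ receives a Cauchy total with location $p_ly+(1-p_l)y=y$. Its scale does not depend on $y$ and is at most $\frac{\pi b}2\sum_a|\mu_a|$. It remains to solve \eqref{eq:weights} with small weights.

\emph{Choice of weights.} Let $\eta:=1/(4n)$. For each $k$, place weights $\lambda_k,-2\lambda_k,2\lambda_k,-\lambda_k$ at the points $p_k+2\eta$, $p_k+\eta$, $p_k-\eta$, $p_k-2\eta$, respectively, adding weights at coinciding points. All these points lie in $[0,1]$. The weights sum to zero, so the terms of $D$ that do not involve $a$ cancel. Define
\[
\Lambda(z):=\varphi(z+2\eta)-2\varphi(z+\eta)+2\varphi(z-\eta)-\varphi(z-2\eta).
\]
Then \eqref{eq:weights} becomes the square system
\begin{equation}\label{eq:system}
\sum_k\bigl[\Lambda(p_k-p_l)-\Lambda(1-p_k-p_l)\bigr]\lambda_k=\frac nl,\qquad1\le l<n/2 .
\end{equation}
Direct calculation gives $\Lambda(0)=4\eta\log2$. Moreover, $\Lambda(z)$ is the sum of two third differences of $\varphi$ with step $\eta$, and $|\varphi'''(z)|=z^{-2}$. For every integer $m\ge1$, therefore,
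\[
|\Lambda(\pm m/n)|\le\frac{2\eta^3}{(m/n-2\eta)^2}=\frac{\eta}{2(2m-1)^2}.
\]
Write the matrix in \eqref{eq:system} as $(4\eta\log2)I+E$. Within one column, each $m\ge1$ occurs at most twice as $|k-l|$ and at most once as $n-k-l$, and $n-k-l$ is always positive. Every column of $E$ thus has absolute sum at most
\[
\frac{3\eta}2\sum_{m\ge1}\frac1{(2m-1)^2}=\frac{3\pi^2\eta}{16}.
\]
Since $(4\log2-3\pi^2/16)\eta>1/(5n)$, the system has a unique solution, and it satisfies
\[
\sum_k|\lambda_k|\le5n\sum_l\frac nl\le5n^2(1+\log n).
\]
Finally, $\sum_a|\mu_a|\le6\sum_k|\lambda_k|$, so every scale is at most $15\pi bn^2(1+\log n)<50\,bn^2(1+\log n)$. There are fewer than $2n$ blocks, each using $n^2$ draws.\qed

\end{document}
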